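\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\sA{{\mathscr A}}
\def\sL{{\mathscr L}}
\def\sM{{\mathsf M}}
\def\eps{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
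\numberwithin{equation}{section}

\begin{document}

\title[The mean-field limit of random attractors]{The Mean-Field Limit of Random Attractors for McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random attractors; McKean-Vlasov equations; Interacting particle systems; Lyapunov exponents; Extensive chaos}
\subjclass[2020]{37H30; 37H15; 60K35; 60H10.}

\begin{abstract}
We ask when the random attractors $\cA_N$ of a mean-field system of $N$ diffusions converge to the random attractor of the limiting McKean-Vlasov SDE. We first show that upper semicontinuity holds if and only if the metric entropy of $\cA_N$ is $o(N)$. We then decide this condition from the Lyapunov exponent of a single decoupled particle. If the exponent is negative, the covering numbers of $\cA_N$ are bounded uniformly in $N$, and convergence holds. This applies to all dissipative scalar equations of the class considered, with or without phase transitions. Suppose instead that the exponent is positive, that the interaction enters additively, and that the noise has a rotational component, however weak. Then $\cA_N$ has Hausdorff dimension at least $cN$ and convergence fails, even if the law converges to a unique equilibrium. No smallness of the interaction is assumed.
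\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the McKean-Vlasov stochastic differential equation (SDE) on $\R^d$
\begin{equation}\label{MV}
\rmd X_t=b(X_t,\sL_{X_t})\,\rmd t+\rmd W_t+\sum_k\Sigma_kX_t\circ\rmd B^k_t
\end{equation}
together with its particle system
\begin{equation}\label{PS}
\rmd X^i_t=b\Big(X^i_t,\frac1N\sum_{j=1}^N\delta_{X^j_t}\Big)\rmd t+\rmd W^i_t+\sum_k\Sigma_kX^i_t\circ\rmd B^{i,k}_t,\qquad 1\le i\le N.
\end{equation}
All Brownian motions are standard and independent. The $\Sigma_k$ are the infinitesimal rotations $\sigma(e_je_l^\top-e_le_j^\top)$, $j<l$, of intensity $\sigma\ge0$. For $\sigma=0$ the noise is additive.

Equation \eqref{MV} has no stochastic flow on $\R^d$. One obtains a random dynamical system (RDS) on the space of pairs (law, position) by inserting the path $m_t=\sL_{X_t}$ into the decoupled equation
\begin{equation}\label{DE}
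\rmd x_t=b(x_t,m_t)\,\rmd t+\rmd W_t+\sum_k\Sigma_kx_t\circ\rmd B^k_t .
\end{equation}
This was done by Gess, Gvalani and Hu \cite{GGH1} and by Cheng, Cheng and Liu \cite{CCL}, who proved that the RDS has a pullback random attractor $\sA$. The existence theory was extended to reaction-diffusion equations on $\R^n$ in \cite{LL}. Weak synchronization for laws that converge to an equilibrium was studied in \cite{GGH2}.

The interest of \eqref{MV} comes from its being the limit of \eqref{PS} \cite{Sz}. For every $N$, system \eqref{PS} has a random attractor $\cA_N$ in the classical sense of \cite{CF}. This raises the question whether $\sA$ is the limit of $\cA_N$. A convergence result for random periodic solutions of contractive systems is given in \cite{BDW}. We know of no result on this question without contraction.

Propagation of chaos does not answer it, even in its uniform-in-time form \cite{DEGZ}. It concerns one trajectory, chosen independently of the noise. A statement about $\cA_N$ concerns all trajectories on the attractor at once, including those chosen with knowledge of the noise. Limits of these solve a pathwise McKean-Vlasov equation with anticipating data, as in \cite{CDFM}, and their laws need not solve the nonlinear Fokker-Planck equation.

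We show that the answer depends on the sign of the Lyapunov exponent of \eqref{DE}. Let $\cN(\cA_N,r)$ be the number of balls of radius $r$, in the mean distance per particle, needed to cover $\cA_N$.
\begin{itemize}
\item The attractors converge upper semicontinuously to $\sA$ if and only if $\log\cN(\cA_N,r)=o(N)$ for each $r$ (Theorem \ref{thm1}).
\item If the exponent is negative, $\cN(\cA_N,r)$ is bounded independently of $N$ (Theorem \ref{thm2}).
\item If it is positive and the structural condition \textbf{(H3)} holds, then $\cN(\cA_N,r)\ge(c/r)^{cN}$. The set $\cA_N$ then contains macroscopic states that are absent from $\sA$ (Theorem \ref{thm3}).
\end{itemize}
The last result is also a rigorous form of extensive chaos in globally coupled systems, which was studied numerically and heuristically in \cite{KGO,TCGPT}.

In both cases the difficulty is that $N$ is fixed while time goes to $-\infty$, so every large deviation of the noise has already occurred. In the stable case we compare two rare events. The attractor collapses with probability at least $e^{-K_0N}$ in bounded time, whereas it leaves the state of low entropy with superexponentially small probability. For one particle, combining local stability with contraction on large sets is the method of Flandoli, Gess and Scheutzow \cite{FGS}. We need a version that holds along pseudo-orbits of laws.

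In the chaotic case we bound negative moments of the distance between two solutions, in the spirit of Baxendale and Stroock \cite{BS}, but the order of the moment is proportional to $N$. We treat the difference of the two mean fields as an adversarial control and show that it cannot stabilize a large group of particles. Two tools are borrowed from stochastic control: the adjoint equation \cite{Bis} and superhedging \cite{EQ}.

Section \ref{main} states the results. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} treat the criterion, the stable case and the chaotic case. Standard tools are collected in the appendix.

{\bf Notation.} The space $\cP_1$ of probability measures on $\R^d$ with finite first moment carries the Wasserstein distance $\cW_1$, and $|\mu|_p:=\mu(|\cdot|^p)^{1/p}$. For $x\in(\R^d)^N$ we set
$$
\mu_x:=\frac1N\sum_i\delta_{x_i},\qquad \|x\|_p:=|\mu_x|_p,\qquad \|x\|_\infty:=\max_i|x_i|.
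$$
Diameters refer to $\|\cdot\|_1$ unless stated otherwise. The least number of closed $\|\cdot\|_1$-balls of radius $r$, centered in $F$, that cover $F$ is $\cN(F,r)$. The Hausdorff semidistance is $\dist(A,B):=\sup_{a\in A}\inf_{a'\in B}d(a,a')$. Constants $c,C>0$ may vary from line to line and never depend on $N$.

\section{Main results}\label{main}

\subsection{General results}

The following conditions are in force throughout.
\begin{itemize}
\item[\textbf{(H1)}] The maps $b$ and $\partial_xb$ are continuous on $\R^d\times\cP_1$, and $|b(x,\mu)-b(x,\nu)|\le L_0\cW_1(\mu,\nu)$.
\item[\textbf{(H2)}] There are $L,R>0$ and $\kappa>L_0$ such that, for all $\mu$ and all unit vectors $e$,
$$
\langle\partial_xb(x,\mu)e,e\rangle\le L\ \text{ for all }x,\qquad \langle\partial_xb(x,\mu)e,e\rangle\le-\kappa\ \text{ for }|x|\ge R.
$$
\end{itemize}

For $b=0$ the flow of \eqref{DE} consists of isometries $\cT_tx=O_tx+G_t$. Here $O_t$ is a rotation depending only on $B$, and $G_t$ is Gaussian with covariance $t\,\Id$ and independent of $B$. We take the two-sided path of $\cT$ as $\omega$, with $\theta_s\omega=\omega(s+\cdot)\,\omega(s)^{-1}$. The substitution $x_t=\cT_ty_t$ turns \eqref{DE} into
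\begin{equation}\label{RDE}
\dot y_t=O_t^{-1}b(\cT_ty_t,m_t).
\end{equation}
This defines the flow $\varphi^m_t$ of \eqref{DE} for all $\omega$ and all continuous paths $m$. In the same way \eqref{PS} defines an RDS $\varphi_N$ driven by $(\omega_1,\dots,\omega_N)$.

Let $P_t^*$ be the semiflow of laws of \eqref{MV} on $\cP_1$, and let $\cP^*$ be its global attractor. Write $\varphi(t,\omega,\mu):=\varphi^m_t$ for $m_t=P^*_t\mu$. As in \cite{CCL}, let $\sA(\omega)$ be the pullback random attractor of
$$
\Phi(t,\omega)(\mu,x):=\big(P_t^*\mu,\varphi(t,\omega,\mu)x\big)\quad\text{on }\cP^*\times\R^d .
$$
Let $\cA_N$ be the pullback random attractor of $\varphi_N$. Both are the minimal attractors of bounded sets, and their existence is checked in Section \ref{basic}. We compare them by recording the empirical measure and one tagged particle, $\pi_Nx:=(\mu_x,x_1)$.

\begin{thm}\label{thm1}
The following statements are equivalent, all limits being in probability as $N\to\infty$.
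\begin{itemize}
\item[(i)] $N^{-1}\log\cN(\cA_N,r)\to0$ for every $r>0$.
\item[(ii)] For every $T>0$, $\ \sup_{x\in\cA_N}\inf_{\mu\in\cP^*}\sup_{0\le t\le T}\cW_1(\mu_{\varphi_N(t)x},P^*_t\mu)\to0$.
\item[(iii)] $\dist(\pi_N\cA_N,\sA(\omega_1))\to0$.
\item[(iv)] $\dist(\{\mu_x:x\in\cA_N\},\cP^*)\to0$.
\end{itemize}
\end{thm}

To decide (i) from the limit equation, put $J^\mu_t(x):=\partial_x\varphi(t,\omega,\mu)x$ and
$$
\alpha_t(\mu):=\int\mE\log\|J^\mu_t(x)\|\,\mu(\rmd x),\quad
\lambda^+:=\limsup_{t\to\infty}\sup_{\mu\in\cP^*}\frac{\alpha_t(\mu)}t,\quad
\lambda^-:=\liminf_{t\to\infty}\inf_{\mu\in\cP^*}\frac{\alpha_t(\mu)}t .
$$
No derivative in the measure is taken, so $\lambda^+<0$ is compatible with unstable equilibria of $P^*_t$. If $\cP^*=\{\mu_*\}$, then $\lambda^+=\lambda^-$ is the top Lyapunov exponent of \eqref{DE} with $m\equiv\mu_*$.

\subsection{Convergence in the stable case}

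\begin{thm}\label{thm2}
Assume that $\lambda^+<0$. For every $r>0$ there is $n(r)<\infty$ such that, for all large $N$,
$$
\mP\big(\cN(\cA_N,r)>n(r)\big)\le2e^{-N}.
$$
In particular, statements {\rm(i)--(iv)} of Theorem \ref{thm1} hold.
\end{thm}

\begin{cor}\label{cor1}
{\rm(i)} Suppose that $d=1$, or that $\sigma=0$ and $\partial_{x_j}b_l\ge0$ for all $j\ne l$. Then $\lambda^+<0$.

{\rm(ii)} Suppose that $\cP^*=\{\mu_*\}$ and $\lambda^+<0$. Then $\sA(\omega)$ is a.s. a single point $(\mu_*,\xi(\omega))$, and
$$
\mE\sup_{x\in\cA_N}\frac1N\sum_{i=1}^N|x_i-\xi(\omega_i)|\to0 .
$$
\end{cor}

\begin{rem}
Part (i) covers $b(x,\mu)=ax-x^3-\vartheta(x-\int y\,\mu(\rmd y))$ for all $a$ and $\vartheta$. This model also shows that lower semicontinuity fails in general. For $\vartheta>0$ the particle system preserves order, so $\cA_N$ is one point \cite{CS}, while $\cP^*$ can contain three stationary laws \cite{Daw}.
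\end{rem}

\subsection{Failure of convergence in the chaotic case}

Here we add the following condition. It places no further restriction on the size of $g$, and $\sigma$ may be arbitrarily small.
\begin{itemize}
\item[\textbf{(H3)}] $d\ge2$, $\sigma>0$, and $b(x,\mu)=f(x)+g(\mu)$ with $\partial_xf$ bounded and Lipschitz.
\end{itemize}

\begin{thm}\label{thm3}
Assume that \textbf{(H3)} holds and $\lambda^->0$. There is $c>0$ such that:
\begin{itemize}
\item[(i)] for all large $N$, the Hausdorff dimension of $\cA_N$ is a.s. at least $cN$;
\item[(ii)] for all large $N$, with probability at least $1-e^{-N}$, $\ \cN(\cA_N,r)\ge(c/r)^{cN}$ for all $r>0$;
\item[(iii)] $\mP\big(\dist(\{\mu_x:x\in\cA_N\},\cP^*)\ge c\big)\to1$.
\end{itemize}
In particular, statements {\rm(i)--(iv)} of Theorem \ref{thm1} all fail.
\end{thm}

Thus, under \textbf{(H3)}, if $\cP^*$ is a point and the exponent is not zero, the attractors converge if and only if the exponent is negative. Both cases occur with the same equilibrium law.

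\begin{exam}[Stuart-Landau oscillators]\label{ex}
Let $d=2$ and $\sigma>0$. Let $\chi$ be smooth and nondecreasing, with $\chi(u)=u$ for $u\le1$ and $\chi$ constant for $u\ge2$. Put $\chi_\varrho(u):=\varrho\chi(u/\varrho)$ and
$$
b(x,\mu)=\big(1-\chi_\varrho(|x|^2)\big)x+s\,\chi_\varrho(|x|^2)\,x^\perp+\vartheta\int y\,\mu(\rmd y).
$$
Choose a large shear $s_1$, then $\varrho$ large, then $|\vartheta|$ small. For both $s=0$ and $s=s_1$ we have $\cP^*=\{\mu_*\}$, with the same $\mu_*$. Theorem \ref{thm2} applies for $s=0$, and Theorem \ref{thm3} applies for $s=s_1$.
\end{exam}

\begin{rem}
We do not decide the case $\lambda^-\le0\le\lambda^+$. We also do not know whether Theorem \ref{thm3} holds without \textbf{(H3)}. For additive noise and no interaction, $\cA_N$ is a product of independent sets, so convergence fails whenever the one-particle attractor is not a point.
\end{rem}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

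\subsection{Basic estimates}\label{basic}

Set $\gamma:=\kappa-L_0$, $\Lambda:=L+L_0$, $C_0:=2R(L+\kappa)$ and $D:=C_0/\gamma$. A segment meets the ball $\{|x|<R\}$ in length at most $2R$. Hence two solutions $x,y$ of \eqref{DE} with the same noise and paths $m,m'$ satisfy
\begin{equation}\label{diff}
\frac{\rmd}{\rmd t}|x-y|\le\min\{L|x-y|,\ C_0-\kappa|x-y|\}+L_0\cW_1(m_t,m'_t).
\end{equation}
The term $C_0$ can be dropped while the segment $[x,y]$ misses that ball. Well-posedness of \eqref{MV} follows by the usual fixed point argument. The maps $P^*_t$ and $\varphi_N(t)$ are $e^{\Lambda t}$-Lipschitz for $\cW_1$ and $\|\cdot\|_1$. For two solutions of \eqref{PS}, the quantity $(\|x-y\|_\infty-D)_+$ decays at rate $\gamma$.

Let $\Xi^i$ be independent stationary solutions of \eqref{DE} with $m\equiv\delta_0$ and noise $\omega_i$. They may live on an extension of the probability space, and serve only for moment bounds. By It\^o's formula for $e^{a|x|^2}$ with small $a$, the variable $\sup_{[0,1]}|\Xi^i|$ has Gaussian tails. So do the independent stationary processes
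$$
Z_i(t):=1+\sup_{s\le t}e^{-\gamma(t-s)/2}|\Xi^i_s| ,
$$
which also satisfy $\sup_{[t-1,t]}Z_i\le e^{\gamma/2}Z_i(t)$.

For a solution $x$ of \eqref{PS} starting at time $s$, put $r_i:=|x_i-\Xi^i|$. By \eqref{diff},
$$
\dot r_i\le-\kappa r_i+C_0+L_0\|r\|_1+L_0\|\Xi\|_1 .
$$
Let $\dot\rho=-\gamma\rho+C_0+L_0\|\Xi\|_1$ with $\rho(s)=\|r(s)\|_1$. Then $\|r\|_1\le\rho$ and $r_i\le\rho+e^{-\kappa(t-s)}r_i(s)$. Therefore
\begin{equation}\label{mom}
|x_i(t)|\le e^{-\gamma(t-s)}\big(|x_i(s)|+\|x(s)\|_1\big)+C\big(Z_i(t)+\|Z(t)\|_1\big).
\end{equation}
The same comparison gives, for \eqref{DE} and for a solution $X$ of \eqref{MV} with initial law $\mu$,
\begin{gather}
|\varphi^m_tx|\le e^{-\gamma t}|x|+CZ_1(t)+\sup_{s\le t}|m_s|_1,\label{mom1}\\
|X_t|\le e^{-\gamma t}(|X_0|+|\mu|_1)+CZ_1(t),\qquad |P^*_t\mu|_1\le e^{-\gamma t}|\mu|_1+C.\label{mom2}
\end{gather}
By \eqref{mom2}, the $\cW_1$-compact set $\{|\mu|_2\le C\}$ attracts bounded subsets of $\cP_1$, so $\cP^*$ exists. By \eqref{mom} and \eqref{mom1}, $\varphi_N$ and $\Phi$ a.s. have compact absorbing sets, so $\cA_N$ and $\sA$ exist \cite{CF}.

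Write $\cA_N(t)$ for the attractor at time $t$. It is stationary in $t$ and adapted to the filtration $(\cF_t)$ of the noise. Its $\|\cdot\|_\infty$-diameter is at most $D$, and
\begin{equation}\label{att}
|x_i|\le C\big(Z_i(t)+\|Z(t)\|_1\big),\qquad x\in\cA_N(t).
\end{equation}

Call a nonempty compact set $F\subset(\R^d)^N$ \emph{$M$-admissible} if its $\|\cdot\|_\infty$-diameter is at most $D$ and $\sup_F\|x\|_2\le M$. We use the same term when $N=1$. Put $F_t:=\varphi_N(t)F$. Since $\mE e^{aN\|Z(t)\|_2^2}\le C^N$ for small $a$, for every $K$ there is $M_K$ with the following properties.
\begin{itemize}
\item The set $\cA_N(t)$ is $M_K$-admissible with probability at least $1-e^{-KN}$.
\item If $F$ is $M$-admissible and $\ell$ is a positive integer, then all $F_t$ with $t\le\ell$ are $(2M+M_K)$-admissible with probability at least $1-\ell e^{-KN}$.
\end{itemize}

\begin{lem}\label{compact}
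Given $M,T,K$, there are a compact set $\cK\subset C([0,T];\cP_1)$ and, for each $N$, an event of probability at least $1-e^{-KN}$ on which the following holds. Every solution of \eqref{PS} with $\sup_{t\le T}\|x(t)\|_2\le M$ has $\mu_{x(\cdot)}\in\cK$. The same is true if the particles instead solve \eqref{DE} with a path satisfying $|m_t|_1\le M$.
\end{lem}

\begin{proof}
Choose compact sets $\Gamma_j$ of noise paths whose complements have probabilities $p_j$ with $2p_j^{1/j}\le2^{-j}e^{-K}$. Outside an event of probability $\sum_j2^Np_j^{N/j}\le e^{-KN}$, for every $j$ at most $N/j$ of the noises lie outside $\Gamma_j$. Then all but $2N/j$ particles have noise in $\Gamma_j$ and $|x_i(0)|\le jM$. By \eqref{RDE} and \textbf{(H2)}, their paths are bounded and have a common modulus of continuity, independent of $N$. The other particles contribute at most $2M\sqrt{2/j}$ to $\|x(t)-x(s)\|_1$. The Arzel\`a-Ascoli theorem now applies.
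\end{proof}

\begin{lem}\label{LLN}
Given $M,T,\delta$, there is $c>0$ such that, for large $N$ and all deterministic $x$ with $\|x\|_2\le M$,
$$
\mP\Big(\sup_{t\le T}\cW_1(\mu_{\varphi_N(t)x},P^*_t\mu_x)>\delta\Big)\le e^{-cN}.
$$
\end{lem}

\begin{proof}
Let $\hat X^i$ solve \eqref{DE} from $x_i$, with noise $\omega_i$ and $m_t=P^*_t\mu_x$. By \eqref{diff} and Gronwall's inequality it suffices to treat $\mu_{\hat X_t}$. By \eqref{mom1} and Lemma \ref{compact}, this path lies in a fixed compact set outside an event of probability $Ce^{-N}$. The paths $m$ also lie in a fixed compact set. It therefore suffices to test at finitely many times against finitely many bounded continuous functions. The $\hat X^i_t$ are independent and the average of their laws is $m_t$, so Hoeffding's inequality gives the claim.
\end{proof}

\subsection{The entropy criterion}

A set of extensive entropy contains a point that is correlated with the next increment of the noise. We use this to produce oscillations at a frequency too high for any measure in $\cP^*$.

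\begin{prop}\label{osc}
For every $r>0$ there is $c>0$ such that, as $N\to\infty$,
$$
\mP\big(\dist(\{\mu_x:x\in\cA_N\},\cP^*)\ge c\big)\ge\mP\big(\cN(\cA_N,r)\ge e^{rN}\big)-o(1).
$$
\end{prop}

\begin{proof}
Let $h\in(0,1)$ be small, depending only on $r$. Let $\zeta$ range over the $2d$ vectors $h^{-3/4}e_j$ and $(h^{-3/4}+D^{-1})e_j$. Condition on $\cF_0$ and on all $B^{i,k}$, and suppose that $\cN(\cA_N(0),r)\ge e^{rN}$. Put $u^\zeta_i(x):=\exp({\rm i}\langle\zeta,O^i_hx_i\rangle)$. Since $|s|\le2D|e^{{\rm i}s/D}-1|$ for $|s|\le D$,
$$
\|x-y\|_1\le2D\sum_\zeta\|u^\zeta(x)-u^\zeta(y)\|_2,\qquad x,y\in\cA_N(0).
$$
Hence for some $\zeta$ the set $U:=u^\zeta(\cA_N(0))$ contains at least $e^{rN/2d}$ points at mutual $\|\cdot\|_2$-distance at least $r/(8dD)$.

Let $\Psi(w):=\sup_{u\in U}N^{-1}\sum_i{\rm Re}(u_iw_i)$. By Lemma \ref{sud}, $\mE\Psi(\mathsf g)\ge2c_1$ for independent standard complex Gaussians $\mathsf g_i$, where $c_1>0$ depends on $r$ but not on $h$. Choose $A$ with $\mE|\mathsf g_1|1_{|\mathsf g_1|>A}\le c_1$. For independent uniform phases $\vartheta_i$, the function $(a_i)\mapsto\mE\Psi((a_ie^{{\rm i}\vartheta_i})_i)$ is convex and even in each real variable $a_i$. It is therefore nondecreasing in each $|a_i|$, which gives
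$$
\mE\Psi\big((e^{{\rm i}\vartheta_i})_i\big)\ge c_1/A=:6c_2 .
$$
Under our conditioning the $\langle\zeta,G^i_h\rangle$ are independent Gaussians of variance at least $h^{-1/2}$. Modulo $2\pi$, their law tends to the uniform law in total variation as $h\to0$. For small $h$ the last expectation thus stays above $5c_2$ when they replace the $\vartheta_i$. By the bounded differences inequality, with conditional probability $1-o(1)$ there is a solution $x(t)\in\cA_N(t)$ with
$$
\frac1N\sum_i\cos\langle\zeta,\cT^i_hx_i(0)\rangle\ge4c_2 .
$$

By \eqref{RDE}, $|x_i(h)-\cT^i_hx_i(0)|\le\int_0^h|b(x_i(s),\mu_{x(s)})|\,\rmd s$. By \eqref{att}, with probability $1-o(1)$ this is at most $C_rh$ for all but $c_2N/4$ indices, on every solution in the attractor. Since $|\zeta|h\to0$, for small $h$ we get $\int\cos\langle\zeta,y\rangle\,\mu_{x(h)}(\rmd y)\ge3c_2$.

Every $\mu\in\cP^*$ equals $P^*_h\mu'$ for some $\mu'\in\cP^*$. The same comparison, now using \eqref{mom2}, gives
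$$
\int\cos\langle\zeta,y\rangle\,\mu(\rmd y)\le e^{-|\zeta|^2h/2}+c_2\le2c_2 .
$$
Thus $\cW_1(\mu_{x(h)},\mu)\ge c_2/|\zeta|$. The claim follows by stationarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i)$\Rightarrow$(ii). Fix $T$ and $\delta$. Choose $S$ so that $P^*_S$ maps $\{|\mu|_2\le M_1\}$ to within $\delta e^{-\Lambda T}$ of $\cP^*$. With probability $1-o(1)$, the set $\cA_N(-S)$ is $M_1$-admissible and is covered by $e^{o(N)}$ balls of radius $\delta e^{-\Lambda(S+T)}$. Conditionally on $\cF_{-S}$, apply Lemma \ref{LLN} on $[-S,T]$ to each center and take a union bound. By the Lipschitz estimates, the quantity in (ii) is then at most $4\delta$.

(ii)$\Rightarrow$(iii). Apply (ii) on $[-T,0]$. By \eqref{diff}, uniformly over solutions $x(t)\in\cA_N(t)$, the point $\pi_Nx(0)$ is within $o(1)$ of $\Phi(T,\theta_{-T}\omega_1)(\cP^*\times\{x_1(-T)\})$. By \eqref{att}, all these solutions have $|x_1(-T)|\le A$ with probability at least $1-C/A$. Now let $N\to\infty$, then $T\to\infty$, then $A\to\infty$.

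The implication (iii)$\Rightarrow$(iv) is immediate, and (iv)$\Rightarrow$(i) follows from Proposition \ref{osc}.
\end{proof}

\section{Proof of main results in the stable case}\label{sec4}

\subsection{Synchronization along pseudo-orbits}

The first lemma needs no assumption on the exponents.

\begin{lem}\label{collapse}
For every $M$ there is $M'$ with the following property. For each $\eta>0$ there are an integer $T$ and a number $K$ such that, for all $N$ and all $M$-admissible $F$,
$$
\mP(F_T\text{ is $M'$-admissible and }\diam F_T\le\eta)\ge e^{-KN}.
$$
The same holds for $\varphi^m_TF$ with $N=1$, uniformly over paths with $|m_t|_1\le M$.
\end{lem}

\begin{proof}
Let $X$ be the solution from a fixed point of $F$, and put $R':=R+D+1$. Take a Lipschitz function $\chi:\R^d\to[0,1]$ that equals $1$ for $|x|\le R+D$ and $0$ for $|x|\ge R'$. Let $\mathbb Q$ be the Girsanov measure that adds the drift $a\chi(X^i_t)e_1$ to each $W^i$ on $[0,T]$. Then $\mE(\rmd\mathbb Q/\rmd\mP)^2\le e^{a^2NT}$.

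The function $\psi(x):=(|x|-R')_+^2$ is unaffected by the rotations and by the new drift. By \textbf{(H1)} and \textbf{(H2)}, the drift of $N^{-1}\sum\psi(X^i)$ is at most $C-\gamma N^{-1}\sum\psi(X^i)$. Hence $\mE_{\mathbb Q}\|X_t\|_2^2\le C_M$ independently of $a$ and $t$. This determines $M'$ so that $F_T$ is $M'$-admissible with $\mathbb Q$-probability at least $3/4$.

Next apply It\^o's formula to a smooth compactly supported function that equals $\langle x,e_1\rangle$ for $|x|\le R'$. It gives
$$
a\,\mE_{\mathbb Q}\int_0^T\bar\chi_t\,\rmd t\le C_M(1+T),\qquad\bar\chi_t:=\frac1N\sum_i\chi(X^i_t).
$$
Any other solution $Y$ from $F$ satisfies $\|X-Y\|_\infty\le D$. By \eqref{diff} and the sentence after it, $\frac{\rmd}{\rmd t}\|X-Y\|_1\le-\gamma\|X-Y\|_1+C_0\bar\chi_t$. Choosing first $T$ and then $a$ large, the event in the lemma has $\mathbb Q$-probability at least $1/2$. By the Cauchy-Schwarz inequality its $\mP$-probability is at least $\frac14e^{-a^2NT}$. The proof for \eqref{DE} is the same.
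\end{proof}

Until the end of the proof of Theorem \ref{thm2} we assume $\lambda^+<0$.

\begin{lem}\label{local}
There are an integer $T$, numbers $p,a>0$ and $r_0,\rho\in(0,1)$ with the following property. Put $V(x):=1+a|x|$, and let $\Lip_x$ be the Lipschitz constant of $\varphi^m_T$ on the closed ball of radius $r_0$ about $x$. If $\sup_{t\le T}\cW_1(m_t,P^*_t\mu)\le r_0$ for some $\mu\in\cP^*$, then
$$
\mE\big[\Lip_x^p\,V(\varphi^m_Tx)\big]\le\rho V(x),\qquad x\in\R^d.
$$
\end{lem}

\begin{proof}
Choose an integer $t_0$ with $\alpha_{t_0}\le-2$ on $\cP^*$. By compactness and monotone convergence, there is $L'\ge1+Lt_0$ such that $\int\mE\max\{\log\|J^\mu_{t_0}\|,-L'\}\,\rmd\mu\le-1$ on $\cP^*$.

Along $\varphi(t,\omega,\mu)x$, let $\xi_j$ be the logarithm of the norm of the Jacobian over $[jt_0,(j+1)t_0]$, truncated below at $-L'$. Then $|\xi_j|\le L'$, and Lemma \ref{mix} gives $\mE\xi_j\le-1+C(1+|x|)e^{-cj}$. Set
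$$
\bar\xi:=\frac1k\sum_{j<k}\xi_j,\qquad q:=\frac1{4L'^2},\qquad T:=kt_0,\qquad p:=\frac qk .
$$
Then $\Lip_x^p\le e^{pLT}\le2$. Whenever $\mE\bar\xi\le-1/2$, we have $\mE\|J^\mu_T(x)\|^p\le\mE e^{q\bar\xi}\le1-q/4$.

By \eqref{mom1}, there is $C_1$ such that $\mE|\varphi^m_Tx|\le|x|/4+C_1$ for all large $k$ and all paths within distance $1$ of $\cP^*$. Put $a:=q/(32C_1)$. Fix $k$ so large that also $\mE\bar\xi\le-1/2$ for $|x|\le12/a$. The Jacobian is bounded and, for each $\omega$, continuous in $(x,m)$. By compactness we can thus choose $r_0$ so that $\mE\Lip_x^p\le1-q/8$ for these $x$. Finally,
$$
\mE\big[\Lip_x^p\,V(\varphi^m_Tx)\big]\le\mE\Lip_x^p+a|x|/2+q/16 .
$$
This is at most $(1-q/16)V(x)$ if $|x|\le12/a$, and at most $3+a|x|/2\le\frac34V(x)$ otherwise.
\end{proof}

Given $\delta>0$, call an integer $j$ a \emph{defect} of a path $m$ if $\sup_{0\le s\le1}\cW_1(m_{j+s},P^*_sm_j)>\delta$.

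\begin{lem}\label{sync}
There is $\delta>0$ with the following property. Given $M,k,\eps$, for all large integers $\ell$ we have
$$
\mP(\diam\varphi^m_\ell F>\eps)\le\eps
$$
for every $M$-admissible $F\subset\R^d$ and every path $m$ on $[0,\ell]$ with $|m_t|_1\le M$ and at most $k$ defects.
\end{lem}

\begin{proof}
{\bf Step 1.} We choose $\delta$. If $\delta\le1$ and $m$ has no defects, then $|m_{j+1}|_1\le e^{-\gamma}|m_j|_1+C$. So after a time depending on $M$, the $m_j$ lie in a bounded set that does not depend on $M$. Choose an integer $T'$ such that $P^*_{T'}$ maps this set to within $r_0e^{-\Lambda T}/2$ of $\cP^*$. Put
$$
\delta:=\frac{r_0\,e^{-\Lambda(T+T')}}{2(T+T')} .
$$
Summing the errors over $[j-T',j+T]$ shows that Lemma \ref{local} applies on $[j,j+T]$ for all $j\ge j_0(M)$.

{\bf Step 2.} Let $k=0$, and extend $m$ beyond $\ell$ by the semiflow. Let $X$ be a solution starting in $F$, and $r_t:=\diam\varphi^m_tF$. Let $\tau$ be the first integer $j\ge j_0$ with $r_j^pV(X_j)\le\eps r_0^p$. Choose $A$ with $\mP(|X_j|>A)\le\eps$ for all $j$. Lemma \ref{collapse} gives $T_1$ and $c>0$ such that
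$$
\mP(j<\tau\le j+T_1)\ge c\,\big(\mP(\tau>j)-\eps\big),\qquad j\ge j_0.
$$
Hence $\mP(\tau>j_1)\le2\eps$ for some $j_1=j_1(M,\eps)$.

By Lemma \ref{local}, the sequence $\rho^{-i}r_{\tau+iT}^pV(X_{\tau+iT})$, stopped when it exceeds $r_0^p$, is a supermartingale. With probability at least $1-\eps$ it never exceeds $r_0^p$. Since $r_{t+s}\le e^{Ls}r_t$, we get $\mP(r_\ell>\eps)\le3\eps$ for large $\ell$, uniformly in $F$ and $m$. As $\eps$ is arbitrary, this settles $k=0$.

{\bf Step 3.} For general $k$, split $[0,\ell]$ into consecutive intervals of integer lengths $\ell_0,\dots,\ell_k$. One of them contains no defect. At its left end, the image of $F$ is $(A+D)$-admissible with probability at least $1-\eps$. Choose $\ell_k,\ell_{k-1},\dots,\ell_0$ in this order, by Step 2, so that a defect-free interval of length $\ell_i$ reduces the diameter to $\eps e^{-L(\ell_{i+1}+\dots+\ell_k)}$ with probability at least $1-\eps$. Then $\mP(r_\ell>\eps)\le2\eps$, and $\ell_0$ can be any large integer.
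\end{proof}

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor1}}

Fix $\delta$ as in Lemma \ref{sync}. We call $j$ a defect of $F\subset(\R^d)^N$ if it is a defect of the empirical path of at least one solution starting in $F$. Defects of the attractor are defined likewise. The next lemma shows that few defects force low entropy.

\begin{lem}\label{renew}
Given $M,k,K,r$, there are integers $\ell,n$ such that, for large $N$ and all $M$-admissible $F$,
$$
\mP\big(F\text{ has at most $k$ defects in }[0,\ell),\ \ \cN(F_\ell,r)>n\big)\le e^{-KN}.
$$
\end{lem}

\begin{proof}
Put $\vartheta:=r/(8D)$, and choose $\eps\le r/8$ with $2\eps^\vartheta\le e^{-K-1}$. Let $\tilde M:=\max\{2M+M_{K+1},\,M/\vartheta+D\}$, and take $\ell$ from Lemma \ref{sync} for $(\tilde M,k,\eps)$. By Lemma \ref{compact}, outside an event of probability $(\ell+1)e^{-(K+1)N}$ all empirical paths from $F$ lie in a fixed compact set $\cK$ of paths with $|m_t|_1\le\tilde M$.

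Choose $\eps'>0$ with $L_0\ell e^{L\ell}\eps'\le r/8$. The paths in $\cK$ with at most $k$ defects have a finite $\eps'$-net $m^1,\dots,m^n$ consisting of such paths. This net is deterministic and depends neither on $N$ nor on $F$.

Let $F^i\subset\R^d$ be the $i$th projection of $F$. All but $\vartheta N$ of these sets are $\tilde M$-admissible. Fix $j\le n$ and evolve each $F^i$ by \eqref{DE} with path $m^j$ and noise $\omega_i$. These evolutions are independent. So the probability that more than $\vartheta N$ of the admissible sets have diameter above $\eps$ at time $\ell$ is at most $2^N\eps^{\vartheta N}\le e^{-(K+1)N}$. Exclude these $n$ events.

Fix $x\in F$. By \eqref{diff}, a solution from $F$ whose empirical path is within $\eps'$ of $m^j$ ends at distance at most $r/8+\eps+2\vartheta D\le r/2$ from the point $(\varphi^{m^j}_\ell(\omega_i)x_i)_i$. Hence $\cN(F_\ell,r)\le n$.
\end{proof}

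Conversely, low entropy makes defects unlikely. Put $\eta:=\delta e^{-\Lambda}/4$. Apply Lemma \ref{LLN}, with $T=1$ and tolerance $\delta/2$, to the centers of an $\eta$-cover. This gives $c(M)>0$ such that, for large $N$,
\begin{equation}\label{defect}
\mP(j\text{ is a defect of }F\mid\cF_j)\le\cN(F_j,\eta)\,e^{-c(M)N}\quad\text{on }\{F_j\text{ is $M$-admissible}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\bf Step 1.} We bound from below the probability of entering the state of low entropy. Take $M'$ from Lemma \ref{collapse} for $M=M_1$. Take $\ell_0,n_0$ from Lemma \ref{renew} for $(2M'+M_1,0,1,\eta)$. Let $F$ be $M'$-admissible with $\diam F\le\eta e^{-\Lambda\ell_0}$.

We claim that, for each fixed $j$, the probability that $F$ has a defect in $[0,j]$ tends to $0$ uniformly in $F$. Indeed, the sets $F_t$ with $t\le j$ are $(2M'+M_1)$-admissible with probability $1-o(1)$. For $j\le\ell_0$ we have $\cN(F_j,\eta)=1$. For $j>\ell_0$, the induction hypothesis and Lemma \ref{renew} on $[j-\ell_0,j]$ give $\cN(F_j,\eta)\le n_0$ with probability $1-o(1)$. In both cases \eqref{defect} completes the induction.

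Together with Lemma \ref{collapse}, this yields $T_0$ and $K_0$ with the following property. For every fixed $J$ and all large $N$, if $\cA_N(0)$ is $M_1$-admissible, then
\begin{equation}\label{enter}
\mP\big(\text{the attractor has no defect in }[T_0,J)\mid\cF_0\big)\ge\tfrac12e^{-K_0N}.
\end{equation}
Note that $K_0$ does not depend on $J$.

{\bf Step 2.} We bound from above the probability of leaving that state. We may assume $r\le\eta$. Put $K:=K_0+2$, choose $k$ with $k\,c(M_K)\ge K$, and take $\ell,n$ from Lemma \ref{renew} for $(M_K,k,K,r)$. Define
\begin{align*}
E_j&:=\{\cA_N(j)\text{ is $M_K$-admissible and }\cN(\cA_N(j),r)\le n\},\\
E'_j&:=\{\text{the attractor has at most $k$ defects in }[j-\ell,j)\},\\
H_j&:=E'_{j-\ell}\cap\dots\cap E'_{j-1}\in\cF_j .
\end{align*}
By Lemma \ref{renew}, $\mP(E'_j\setminus E_j)\le3e^{-KN}$. On $H_j\setminus H_{j+1}$ there are $k+1$ defects in $[j-\ell,j)$. Outside an event of probability $3\ell e^{-KN}$, the event $E_i$ holds at each of these times $i$. Applying \eqref{defect} successively, we obtain
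\begin{equation}\label{leave}
\mP(H_j\setminus H_{j+1})\le3\ell e^{-KN}+2^\ell\big(ne^{-c(M_K)N}\big)^{k+1}\le Ce^{-KN}.
\end{equation}

{\bf Step 3.} Let $J:=T_0+2\ell$. The event in \eqref{enter} implies $H_J$. By stationarity, $\mP(H_J\setminus H_0)=\mP(H_0\setminus H_J)$. Hence \eqref{enter} and \eqref{leave} give
$$
\tfrac12e^{-K_0N}\big(\mP(H_0^c)-e^{-N}\big)\le\mP(H_J\setminus H_0)\le JCe^{-KN}.
$$
Thus $\mP(H_0^c)\le e^{-N}+Ce^{-2N}$. Since $H_0\subset E'_{-1}$, we conclude that $\mP(E_{-1}^c)\le2e^{-N}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) By Lemma \ref{refl}, the map $x\mapsto\mE\varphi(t,\cdot,\mu)x$ is $Ce^{-ct}$-Lipschitz. Its derivative is $\mE J^\mu_t(x)$. The entries of $J^\mu_t(x)$ are nonnegative, so $\mE\|J^\mu_t(x)\|\le Ce^{-ct}$. Jensen's inequality gives $\lambda^+\le-c$.

(ii) The fiber of $\sA$ over $\mu_*$ is stationary, adapted and of diameter at most $D$. By Lemma \ref{sync} with $m\equiv\mu_*$, it is a point. Statement (iii) of Theorem \ref{thm1} and the bound \eqref{att} give $\mE\sup_{\cA_N}|x_1-\xi(\omega_1)|\to0$. The claim follows by exchangeability.
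\end{proof}

\section{Proof of main results in the chaotic case}\label{sec5}

In Sections \ref{s51}--\ref{s53} we assume \textbf{(H3)} and $\lambda_0:=\lambda^-/4>0$. We may take $L\ge\sup\|\partial_xf\|$. Put $\beta:=\sigma^2(d-1)/2>0$, so that $\sum_k\Sigma_k^\top\Sigma_k=2\beta\,\Id$. Along a solution $X$ of \eqref{DE}, the Jacobian solves the It\^o equation
$$
\rmd J_t=(\partial_xf(X_t)-\beta)J_t\,\rmd t+\sum_k\Sigma_kJ_t\,\rmd B^k_t ,
$$
and $\|J_t^{\pm1}\|\le e^{Lt}$. We write $J_{s,t}:=J_tJ_s^{-1}$.

\subsection{Estimates for one particle}\label{s51}

\begin{lem}\label{expand}
For every $M$ there is $C$ such that, for $|\mu|_1\le M$, $x\in\R^d$, $|e|=1$ and $t\ge0$,
$$
\mE\log|J^\mu_t(x)e|\ge2\lambda_0t-C\log(2+|x|),\qquad{\rm Var}\,\log|J^\mu_t(x)e|\le Ct\log(2+|x|).
$$
\end{lem}

\begin{proof}
With $e_s:=J_se/|J_se|$, we have $\log|J_te|=\int_0^t\langle\partial_xf(X_s)e_s,e_s\rangle\,\rmd s$. The integrand is bounded. By Lemma \ref{mix}, its covariance at time lag $u$ is at most $C\min\{1,(1+|x|)e^{-cu}\}$. This gives the variance bound. Lemma \ref{mix} also shows that the mean differs from $\tilde\alpha_t(\mu):=\mE\log|J^\mu_t(0)e_*|$, for a fixed unit vector $e_*$, by at most $C\log(2+|x|)$.

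Applying both facts to the $d$ basis vectors gives $\alpha_t\le\tilde\alpha_t+C\sqrt t$ on $\cP^*$ for $t\ge1$. So for large $t_0$ we have $\tilde\alpha_{t_0}>3\lambda_0t_0$ on $\cP^*$, and by continuity on a neighborhood of $\cP^*$. The orbit $P^*_t\mu$ stays in this neighborhood after a time that is bounded in terms of $M$ and $t_0$.

By \eqref{mom1}, $\mE\log(2+|X_t|)\le C_M$ for $t\ge\gamma^{-1}\log(2+|x|)$. Once both times have passed, each interval of length $t_0$ contributes at least $3\lambda_0t_0-C'_M$ to the mean. This is at least $2\lambda_0t_0$ if $t_0$ is large. On the remaining times we bound the integrand below by $-L$.
\end{proof}

The next lemma provides a test matrix that detects the growth of $J$. Its pairing with any deterministic forcing does not depend on the starting point.

\begin{lem}\label{dual}
Fix $M$, let $T$ be large, and put $h:=T^{-2}$ and $\phi(s):=(1-s/h)_+$. For $|\mu|_1\le M$, $|x|\le MT$ and $J=J^\mu(x)$, there is a random matrix $\Theta$, depending only on the noise on $[0,T]$, such that
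$$
\mE|\Theta|^2\le e^{-3\lambda_0T},\qquad\mE\big[J_{s,T}^\top\Theta\big]=\phi(s)\,\Id\quad\text{for }0\le s\le T.
$$
\end{lem}

\begin{proof}
Put $\rmd\tilde B^k:=\rmd B^k-\langle\Sigma_kX,\rmd W\rangle$. These martingales have zero covariation with $X$, and $\rmd\langle\tilde B^k,B^l\rangle=\delta_{kl}\,\rmd t$. On $[0,h]$ solve the linear equation
$$
\rmd\Pi=-\frac{\Id}h\,\rmd t+\sum_kH_k\,\rmd\tilde B^k,\qquad
H_k:=\frac{\Sigma_k}{2\beta}\Big(\frac{\Id}h-(\partial_xf(X)-\beta)^\top\Pi\Big),\qquad\Pi_0=\Id .
$$
The process $(|\Pi_t|^2+h^{-2})^4\exp(-C\int_0^t(1+|X_s|^2)\,\rmd s)$ is a supermartingale for suitable $C$. By the Cauchy-Schwarz inequality, \eqref{mom1} and $h|x|^2\le M^2$, we get $\mE|\Pi_t|^4\le C_MT^8$. It follows that $\mE\Pi_s=\phi(s)\Id$.

By the choice of $H_k$, the drift of $J^\top\Pi$ vanishes, so this process is a martingale. Hence
\begin{equation}\label{adj}
\mE\big[J_{s,h}^\top\Pi_h\big]=\mE\Pi_s=\phi(s)\,\Id,\qquad s\le h.
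\end{equation}
Moreover $\mE[\Pi_h\mid X_h]=0$. Indeed, $X$ is the strong solution of an elliptic SDE driven by the $d$-dimensional Brownian motion obtained by normalizing its martingale part. A bounded function of $X_h$ is therefore a constant plus a stochastic integral against that Brownian motion. Such a variable is orthogonal to $\Pi_h=\sum_k\int_0^hH_k\,\rmd\tilde B^k$.

Let $Q(y):=\mE[J_{h,T}^\top J_{h,T}\mid X_h=y]$. By Lemma \ref{expand} and Jensen's inequality, $Q(y)\ge e^{4\lambda_0(T-h)}(2+|y|)^{-2C}\,\Id$. Define
$$
\Theta:=J_{h,T}\,Q(X_h)^{-1}\Pi_h .
$$
Then $\mE|\Theta|^2=\mE\tr(\Pi_h^\top Q(X_h)^{-1}\Pi_h)$. This is at most $e^{-4\lambda_0T}$ times a polynomial in $T$, which proves the first claim. For the second, condition on $\cF_h$. If $s\le h$, the expectation reduces to \eqref{adj}. If $s\ge h$, it is the expectation of a function of $X_h$ times $\Pi_h$, which is zero.
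\end{proof}

\subsection{A group of particles cannot be stabilized}\label{s52}

Let $X,Y$ be the solutions of \eqref{PS} from deterministic points $x,y$, and put $v:=Y-X$. By \textbf{(H3)},
\begin{equation}\label{v}
\rmd v_i=(A_iv_i+u)\,\rmd t+\sum_k\Sigma_kv_i\circ\rmd B^{i,k},\qquad A_i:=\int_0^1\partial_xf(X^i+sv_i)\,\rmd s,
\end{equation}
where $u:=g(\mu_Y)-g(\mu_X)$. We only use that $u$ is continuous, adapted and the same for all $i$.

Fix a set $S$ of $n\ge8$ indices. In this subsection, bars denote averages over $i\in S$. Put
$$
z_i:=v_i-\bar v,\qquad\Delta_S^2:=\overline{|z|^2},\qquad\Upsilon:=\overline{|v|^2}.
$$

Different groups are not independent, so we measure events by a superhedging price instead of a probability. An \emph{$S$-integral} is a stochastic integral against $(W^i,B^{i,k})_{i\in S}$ whose integrand is predictable for the full filtration. For $\cF_T$-measurable $\xi\ge0$, let $\cE_S(\xi)$ be the infimum of all $a$ for which some $S$-integral $\sM$ satisfies $a+\sM_t\ge0$ on $[0,T]$ and $a+\sM_T\ge\xi$. For an event $E$, put $\cE_S(E):=\cE_S(1_E)$. We use four properties.
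\begin{itemize}
\item[(E1)] $\cE_S$ is monotone and sublinear, and $\cE_S(1)=1$. So it obeys the Markov and Cauchy-Schwarz inequalities, and Jensen's inequality for concave powers.
\item[(E2)] If $\xi$ depends only on the noises of $S$, then $\cE_S(\xi)=\mE\xi$. This is martingale representation.
\item[(E3)] For a real $S$-integral $\sM$, we have $\cE_S(\sup|\sM|\ge a,\ \langle\sM\rangle_T\le q)\le2e^{-a^2/2q}$. Indeed, stop the two exponential martingales of $\pm(a/q)\sM$ when $|\sM|$ reaches $a$.
\item[(E4)] For disjoint sets $S$, we have $\mE\prod_S\xi_S\le\prod_S\cE_S(\xi_S)$. Indeed, the dominating local martingales are orthogonal, so their product is a nonnegative local martingale.
\end{itemize}

\begin{lem}\label{crude}
With $C_2:=2\beta+2L^2/\beta$, there is an $S$-integral $\sM$ such that
\begin{equation}\label{Delta}
\rmd\Delta_S^2\ge(\beta\Upsilon-C_2\Delta_S^2)\,\rmd t+\rmd\sM,\qquad\rmd\langle\sM\rangle\le\frac{8\beta}n\,\Upsilon\Delta_S^2\,\rmd t .
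\end{equation}
If $\Delta_S(0)>0$, then $\Delta_S$ never vanishes, and $e^{-C_2t}\Delta_S(t)^{-2}$ is a supermartingale whose local martingale part is an $S$-integral. In particular,
$$
\cE_S\big(\Delta_S(0)^2/\Delta_S(T)^2\big)\le e^{C_2T}.
$$
\end{lem}

\begin{proof}
We have $\Delta_S^2=\Upsilon-|\bar v|^2$. The rotations preserve $\Upsilon$, while
\begin{equation}\label{vbar}
\rmd\bar v=\big(\overline{Av}-\beta\bar v+u\big)\rmd t+\frac1n\sum_{i\in S}\sum_k\Sigma_kv_i\,\rmd B^{i,k}.
\end{equation}
In It\^o's formula the terms with $u$ cancel, and we get
$$
\rmd\Delta_S^2=\Big(2\overline{\langle Av,z\rangle}+2\beta|\bar v|^2-\frac{2\beta}n\Upsilon\Big)\rmd t-\frac2n\sum_{i\in S}\sum_k\langle\bar v,\Sigma_kz_i\rangle\,\rmd B^{i,k}.
$$
Since $2L\sqrt\Upsilon\Delta_S\le\frac\beta2\Upsilon+\frac{2L^2}\beta\Delta_S^2$, this gives \eqref{Delta}. Until $\Delta_S$ vanishes, the drift of $\Delta_S^{-2}$ is therefore at most
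$$
C_2\Delta_S^{-2}-\beta(1-8/n)\Upsilon\Delta_S^{-4}\le C_2\Delta_S^{-2}.
$$
A nonnegative local supermartingale cannot explode, and the remaining claims follow.
\end{proof}

\begin{prop}\label{growth}
There is $C_*$ such that the following holds with $n:=\lceil e^{C_*T}\rceil$. Given $M$ and $\eps>0$, for every large $T$ there is $\eta>0$ with this property. If $N\ge n$, $\|x\|_1\le M$, $\max_S|x_i|\le MT$ and $0<\Delta_S(0)\le\eta$, then
$$
\cE_S\Big(\Gamma\cap\big\{\Delta_S(T)<\tfrac14e^{\lambda_0T}\Delta_S(0)\big\}\Big)\le\eps,\qquad\Gamma:=\Big\{\sup_{t\le T}\cW_1(\mu_{X_t},P^*_t\mu_x)\le\eta\Big\}.
$$
\end{prop}

\begin{proof}
Divide $v$ and $u$ by $\Delta_S(0)$, keeping the $A_i$ unchanged. Then \eqref{v} still holds and $\Delta_S(0)=1$. Call an event \emph{negligible} if its $\cE_S$-value tends to $0$ as $T\to\infty$, uniformly in the data. We work on $\Gamma$ and discard a bounded number of negligible events. The symbols $K_0,K_1,\dots$ denote numbers of the form $e^{CT}$ with $C$ independent of $n$ and $M$. We take $C_*$ large compared with all these $C$.

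{\bf Step 1.} We show that a large control already produces growth. Let $\tau$ be the first time at which $\Delta_S$ reaches $K_0:=e^{(C_2+\lambda_0)T}$. Using Lemma \ref{crude} from time $\tau$ on, we get
$$
\cE_S\big(\tau\le T,\ \Delta_S(T)<e^{\lambda_0T}\big)\le e^{2\lambda_0T}e^{C_2T}K_0^{-2}=e^{-C_2T}.
$$
So we may assume $\tau>T$. Put $K':=(1+C_2T)K_0^2$. If $\beta\int_0^t\Upsilon$ reaches $2K'$ at some $t\le T$, then \eqref{Delta} gives $\sM_t\le-K'$ and $\langle\sM\rangle_t\le16K'^2/n$. This is negligible by (E3).

Put $U_t:=\bar v(0)+\int_0^tu\,\rmd s$. By \eqref{vbar} and (E3), we may now assume
\begin{equation}\label{U}
\int_0^T\big(\Upsilon+|U|^2\big)\rmd t\le K_1,\qquad|\bar v(T)-U_T|\le K_1 .
\end{equation}

{\bf Step 2.} We linearize. Let $\hat X^i$ solve \eqref{DE} from $x_i$ with noise $\omega_i$ and $m_t=P^*_t\mu_x$, and let $J_i$ be its Jacobian. Variation of constants in \eqref{v} and integration by parts give
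\begin{equation}\label{lin}
z_i(T)=J_i(T)\big(z_i(0)-I_i(T)\big)-\big(\bar v(T)-U_T\big)+\mathsf e_i,\qquad I_i(t):=\int_0^t(\rmd J_i^{-1})\,U,
\end{equation}
where $\mathsf e_i:=J_i(T)\int_0^TJ_i^{-1}(A_i-\partial_xf(\hat X^i))v_i\,\rmd t$. On $\Gamma$, \eqref{diff} yields $\|A_i-\partial_xf(\hat X^i)\|\le C_T\eta(1+|v_i|)$. In view of \eqref{U}, we can choose $\eta=\eta(T)$ so that $|\mathsf e_i|\le1$.

The drift and diffusion coefficients of $J_i^{-1}$ are bounded by $Ce^{LT}$. Hence (E3) gives, for each $i\in S$,
\begin{equation}\label{I}
\cE_S\Big(\eqref{U}\text{ holds and }\sup_{t\le T}|I_i(t)|>sK_2\Big)\le Ce^{-s},\qquad s\ge1.
\end{equation}
Choose $K_3\ge TK_2e^{LT}+K_1+1$, and call $i$ \emph{large} if $|z_i(0)|>K_3$. The weights $|z_i(0)|^2/n$ sum to $1$.

{\bf Step 3.} Suppose that the large indices carry weight at least $1/2$. Fix a large $i$. By Lemma \ref{expand}, Chebyshev's inequality, (E2) and \eqref{I}, outside a negligible event $E_i$ we have
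$$
|J_i(T)z_i(0)|\ge e^{\lambda_0T}|z_i(0)|,\qquad|I_i(T)|\le TK_2 .
$$
Then \eqref{lin} gives $|z_i(T)|\ge\frac12e^{\lambda_0T}|z_i(0)|$. By (E1), it is negligible that the indices for which $E_i$ occurs carry weight more than $1/4$. Otherwise $\Delta_S(T)^2\ge e^{2\lambda_0T}/16$, as required.

{\bf Step 4.} Suppose instead that the other indices carry weight at least $1/2$. Put $z'_i:=z_i(0)1_{|z_i(0)|\le K_3}$ and $a_i:=z'_i-\overline{z'}$. Since $\bar z=0$,
$$
\bar a=0,\qquad\overline{|a|^2}\le1,\qquad|a_i|\le2K_3,\qquad\overline{\langle a,z(0)\rangle}\ge\tfrac12 .
$$
Take $\Theta_i$ from Lemma \ref{dual} for $J_i$. Define
$$
\zeta_i:=\Theta_ia_i,\qquad\psi_i(t):=\mE\big[J_i(T)^\top\zeta_i\mid\cF_t\big].
$$
These depend only on $\omega_i$, so they are independent over $i$. Pairing \eqref{lin} with $\zeta_i$ gives
\begin{equation}\label{pair}
\overline{\langle\zeta,z(T)\rangle}=\overline{\langle\psi(T),z(0)\rangle}-\overline{\langle\psi(T),I(T)\rangle}-\langle\bar\zeta,\bar v(T)-U_T\rangle+\overline{\langle\zeta,\mathsf e\rangle}.
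\end{equation}

The first term on the right has mean $\overline{\langle a,z(0)\rangle}\ge1/2$, because $\phi(0)=1$. Its variance is at most $K_4/n$. Since $\phi(T)=0$, we have $\mE\zeta_i=0$ and $\mE|\bar\zeta|^2\le1/n$. Also $\mE\overline{|\zeta|^2}\le e^{-3\lambda_0T}$. By (E2), outside a negligible event the first term is at least $3/8$, the last two terms are at most $1/32$ each in absolute value, and
\begin{equation}\label{zeta}
\overline{|\zeta|^2}\le e^{-2\lambda_0T}.
\end{equation}

For the second term, let $r_i$ be the drift of the semimartingale $(J_i^{-1})^\top\psi_i$. It\^o's formula gives
$$
\overline{\langle\psi(T),I(T)\rangle}=\int_0^T\langle U,\bar r\rangle\,\rmd t+\sM'_T,
$$
where $\sM'$ is an $S$-integral. By Lemma \ref{dual}, the mean of $(J_i^{-1})^\top\psi_i$ at time $t$ is $\phi(t)a_i$. Hence $\mE\bar r(t)=\phi'(t)\bar a=0$ for a.e. $t$. The $r_i$ depend only on $\omega_i$ and satisfy $\mE\int_0^T|r_i|^2\le K_4$, so $\mE\int_0^T|\bar r|^2\le K_4/n$. By (E2) and \eqref{U}, the integral is at most $1/32$ in absolute value outside a negligible event.

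On \eqref{U} we also have
$$
\langle\sM'\rangle_T\le\frac2{n^2}\sum_{i\in S}\Big(\sup_t|I_i|^2\,\tr\langle\psi_i\rangle_T+K_4\sup_t|\psi_i|^2\Big).
$$
Apply \eqref{I} with $s=n^{1/4}$ to all $i\in S$. Bound the averages of $\tr\langle\psi_i\rangle_T$ and $\sup_t|\psi_i|^2$ by (E2) and the inequalities of Doob and Markov. Outside a negligible event, this gives $\langle\sM'\rangle_T\le K_5n^{-1/2}$. By (E3) we may then assume $|\sM'_T|\le1/32$.

Altogether the left side of \eqref{pair} is at least $1/4$. By \eqref{zeta} and the Cauchy-Schwarz inequality, $\Delta_S(T)\ge\frac14e^{\lambda_0T}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{s53}

\begin{proof}
Let $T$ be large, $n:=\lceil e^{C_*T}\rceil$ and $p:=q/T\le1/2$, where $q$ is fixed below. For $|S|=n$ define
$$
w_S(x):=1+\|x\|_2+T^{-1}\max_{i\in S}|x_i|,\qquad V_S(x,y):=w_S(x)\,\Delta_S^{-p}.
$$
We claim that there are $c',C_3>0$ with the following property. For large $N$, every family $\cI$ of at most $c'N$ disjoint groups, and all $x,y$ with $\Delta_S>0$ for each $S\in\cI$,
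\begin{equation}\label{prod}
\mE\prod_{S\in\cI}V_S(X_T,Y_T)\le\prod_{S\in\cI}\Big(\frac12V_S(x,y)+C_3\Big).
\end{equation}

{\bf Step 1.} We estimate the weights. By \eqref{mom},
$$
w_S(X_T)\le C\big(1+e^{-\gamma T}w_S(x)\big)\,\|Z(T)\|_2\,\big(1+T^{-1}\max_SZ_i(T)\big).
$$
The last factors are independent for disjoint groups. Their fourth moments are bounded uniformly in large $T$, because $Z_i$ has Gaussian tails and $\log n=O(T)$. Also $\mE\|Z(T)\|_2^{4k}\le C^k$ for $k\le N$. So there is $C_1\ge1$, independent of $T$ and $q$, such that
\begin{equation}\label{w}
\Big(\mE\prod_{S\in\cI}w_S(X_T)^2\Big)^{1/2}\le\prod_{S\in\cI}C_1\big(1+e^{-\gamma T}w_S(x)\big).
\end{equation}

{\bf Step 2.} We prove \eqref{prod}. Put $\vartheta:=1/(4C_1)$ and fix $q$ with $5e^{-2\lambda_0q}\le\vartheta^2/2$. Set $A:=e^{C_2q/2}$ and $M:=4AC_1$. Choose $\eps$ with $A^2\sqrt\eps\le e^{-2\lambda_0q}$. Now fix $T$ so large that Proposition \ref{growth} applies and $Me^{-\gamma T}\le1$. Take $\eta$ and $\Gamma$ from that proposition.

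Let $\xi_S:=(\Delta_S(0)/\Delta_S(T))^p$. By Lemma \ref{crude} and (E1), $\cE_S(\xi_S^2)\le A^2$ and $\cE_S(\xi_S^4)\le A^4$. Call $S$ \emph{active} if $w_S(x)\le M$ and $\Delta_S(0)\le\eta$. For active $S$, Proposition \ref{growth} gives
$$
\cE_S(\xi_S^21_\Gamma)\le16^pe^{-2\lambda_0q}+A^2\sqrt\eps\le\vartheta^2/2 .
$$
Let $k$ be the number of active groups in $\cI$. If $k\ge1$, then $\|x\|_2\le M$, so $\mP(\Gamma^c)\le e^{-cN}$ by Lemma \ref{LLN}. By (E4) and the Cauchy-Schwarz inequality,
$$
\mE\prod_{S\in\cI}\xi_S^2\le(\vartheta^2/2)^kA^{2(|\cI|-k)}+e^{-cN/2}A^{2|\cI|}\le\vartheta^{2k}A^{2(|\cI|-k)},
$$
provided $c'$ is small. For $k=0$ the final bound follows directly from (E4).

Combining this with \eqref{w}, the left side of \eqref{prod} is at most
$$
\prod_{S\in\cI}\Delta_S(0)^{-p}\,A_S\,C_1\big(1+e^{-\gamma T}w_S(x)\big),
$$
where $A_S=\vartheta$ for active $S$ and $A_S=A$ otherwise. If $S$ is active or $w_S(x)>M$, its factor is at most $V_S(x,y)/2$. In the remaining case it is at most $C_3:=\eta^{-p}AC_1(1+M)$. This proves \eqref{prod}.

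{\bf Step 3.} We pass to the attractor. We may assume $c'\le1/n$. Fix a family $\cI$ of $G:=\lfloor c'N\rfloor$ disjoint groups. Since \eqref{prod} holds for every subfamily, we can expand the product and iterate by the Markov property:
$$
\mE\prod_{S\in\cI}V_S(X_{jT},Y_{jT})\le\prod_{S\in\cI}\big(2^{-j}V_S(x,y)+2C_3\big).
$$
The inequality of arithmetic and geometric means gives $(\prod_S\Delta_S)^{1/G}\le(N/G)\|x-y\|_1$. With $s:=pG\ge cN$, it follows that $\|x-y\|_1^{-s}\le C^N\prod_SV_S(x,y)$.

Let $\nu$ be the uniform measure on the unit cube of $(\R^d)^N$, and let $\nu_j$ be its image under the flow from time $-jT$ to time $0$. Since $p<1$, the function $\prod_S(1+V_S)$ is integrable for $\nu\otimes\nu$. By dominated convergence and Fatou's lemma,
$$
\mathcal H:=\liminf_{j\to\infty}\iint\|x-y\|_1^{-s}\,\nu_j(\rmd x)\nu_j(\rmd y)\quad\text{satisfies}\quad\mE\mathcal H\le C^N .
$$
As $\cA_N$ attracts the cube, a.s. a subsequence realizing the lower limit converges weakly to a probability measure $\nu_\infty$ on $\cA_N$. By lower semicontinuity its $s$-energy is at most $\mathcal H<\infty$. Frostman's energy criterion gives (i).

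If $\cA_N$ is covered by $\cN$ balls of radius $r$, then
$$
\cN^{-1}\le\nu_\infty\otimes\nu_\infty\big(\|x-y\|_1\le2r\big)\le(2r)^s\,\mathcal H .
$$
Since $\mathcal H\le(eC)^N$ with probability at least $1-e^{-N}$, we obtain (ii). Statement (iii) follows from (ii) and Proposition \ref{osc}, applied with a small fixed $r$.
\end{proof}

\subsection{Proof of Example \ref{ex}}

\begin{proof}
Conditions \textbf{(H1)}--\textbf{(H3)} hold with $L_0=|\vartheta|$ and $\kappa=\varrho-1$. Let $\mu_*$ have density proportional to $\exp(|x|^2-\int_0^{|x|^2}\chi_\varrho)$. It is rotation invariant and centered, so it is stationary for all $s$, $\vartheta$ and $\sigma$.

Take a complete orbit in $\cP^*$ ending at $\mu$. In \eqref{DE}, replace this orbit by $\mu_*$ on one unit interval at a time. By \eqref{diff} and Lemma \ref{refl}, the errors sum to
$$
\cW_1(\mu,\mu_*)\le C|\vartheta|\sup_{\nu\in\cP^*}\cW_1(\nu,\mu_*),
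$$
with $C$ independent of $\vartheta$. So $\cP^*=\{\mu_*\}$ for small $|\vartheta|$.

Write $f_\varrho:=b(\cdot,\mu_*)$. The exponent equals $\int\langle\partial_xf_\varrho(x)e,e\rangle\,\rmd\Pi_\varrho$, where $\Pi_\varrho$ is the unique stationary law of the elliptic diffusion $(x_t,e_t)$ on $\R^2\times S^1$. The measures $\mu_*$ have Gaussian tails uniformly in $\varrho\ge2$. Moreover $\|\partial_xf_\varrho(x)\|\le C_s(1+|x|^2)$, and on $\{|x|^2\le\varrho\}$ the field $f_\varrho$ equals
$$
f_\infty(x):=(1-|x|^2)x+s|x|^2x^\perp .
$$
Hence $\Pi_\varrho$ converges, as $\varrho\to\infty$, to the unique stationary law for $f_\infty$, and the exponents converge as well.

Since $f_\infty$ commutes with rotations, the substitution $O_t^{-1}x_t$ removes the rotational noise without changing the exponent. It remains to recall that the top exponent of $\rmd x=f_\infty(x)\,\rmd t+\rmd W$ is negative for $s=0$ \cite{FGS} and grows like a positive multiple of $s^{2/3}$ as $s\to\infty$ \cite{Bax}. Positive exponents in the Hopf normal form with additive noise were first obtained in \cite{CE}.
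\end{proof}

\appendix
\section{}

We record three standard tools in the form used above. The first is Sudakov's inequality \cite[Theorem 3.18]{LT}.

\begin{lem}\label{sud}
If $\gamma_1,\dots,\gamma_n$ are centered and jointly Gaussian, with $\mE|\gamma_j-\gamma_l|^2\ge a^2$ for $j\ne l$, then $\mE\max_j\gamma_j\ge c\,a\sqrt{\log n}$ for a universal $c>0$.
\end{lem}

\begin{lem}\label{mix}
For every $M$ there are $c,C>0$ such that, for all paths with $|m_t|_1\le M$, the laws of $\varphi^m_tx$ and $\varphi^m_tx'$ are at total variation distance at most $C(1+|x|+|x'|)e^{-ct}$. Under \textbf{(H3)} the same holds for the process $(x_t,J_te/|J_te|)$ on $\R^d\times S^{d-1}$, for any two initial directions.
\end{lem}

\begin{proof}
We use Harris' theorem in the one-step form given by the proof in \cite{HM}. Suppose that a Markov kernel satisfies $\mathsf PV\le\rho V+K$ with $\rho<1$. Suppose also that $\mathsf P(x,\cdot)$ and $\mathsf P(x',\cdot)$ have overlap at least $\alpha>0$ whenever $V(x)+V(x')\le4K/(1-\rho)$. Then $\mathsf P$ contracts $\int(1+aV)\,\rmd|\mu-\nu|$ by a factor $\bar\rho<1$, where $a>0$ and $\bar\rho$ depend only on $\rho,K,\alpha$. The result therefore applies to time-dependent kernels.

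For unit time steps and $V=|x|$, the drift condition is \eqref{mom1}. For the overlap, note that with $b=0$ both processes are smooth elliptic diffusions on connected manifolds. Killed when $x_t$ leaves a large ball, their time-one kernels dominate a fixed multiple of a probability measure $\nu$ on the level set in question. Inside that ball the additional drift is bounded uniformly in $m$. Girsanov's theorem and the Cauchy-Schwarz inequality give $\mathsf P(x,E)\ge c\,\nu(E)^2$ for all $E$. Applying this to the two sets of a Hahn decomposition gives overlap at least $c/4$.
\end{proof}

\begin{lem}\label{refl}
There are $c,C>0$, depending only on $L,R,\kappa$, such that for every path $m$,
$$
\cW_1\big(\sL_{\varphi^m_tx},\sL_{\varphi^m_ty}\big)\le Ce^{-ct}|x-y|.
$$
\end{lem}

\begin{proof}
Couple by reflection in $W$ and synchronously in $B$. Until the solutions meet, their distance $r$ has quadratic variation $4t$ and drift at most $\min\{Lr,C_0-\kappa r\}$. Eberle \cite{Eb} constructs an increasing concave function $\psi$, with $cr\le\psi(r)\le r$, that satisfies $2\psi''+\min\{Lr,C_0-\kappa r\}\psi'\le-c\psi$. Then $e^{ct}\psi(r_t)$ is a supermartingale, which gives the claim.
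\end{proof}

\begin{thebibliography}{99}

\bibitem{BDW} J. Bao, G. dos Reis and Y. Wu, The random periodic solutions for McKean-Vlasov stochastic differential equations, arXiv:2408.17242.

\bibitem{Bax} P. H. Baxendale, Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise, arXiv:2312.03962.

\bibitem{BS} P. H. Baxendale and D. W. Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} 80 (1988).

\bibitem{Bis} J.-M. Bismut, Conjugate convex functions in optimal stochastic control, \emph{J. Math. Anal. Appl.} 44 (1973).

\bibitem{CE} D. Chemnitz and M. Engel, Positive Lyapunov exponent in the Hopf normal form with additive noise, arXiv:2212.06547.

\bibitem{CCL} M. Cheng, X. Cheng and Z. Liu, Random attractors for McKean-Vlasov SDEs, arXiv:2511.16190.

\bibitem{CS} I. Chueshov and M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, \emph{Dyn. Syst.} 19 (2004).

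\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli, Pathwise McKean-Vlasov theory with additive noise, \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{CF} H. Crauel and F. Flandoli, Attractors for random dynamical systems, \emph{Probab. Theory Related Fields} 100 (1994).

\bibitem{Daw} D. A. Dawson, Critical dynamics and fluctuations for a mean-field model of cooperative behavior, \emph{J. Statist. Phys.} 31 (1983).

\bibitem{DEGZ} A. Durmus, A. Eberle, A. Guillin and R. Zimmer, An elementary approach to uniform in time propagation of chaos, \emph{Proc. Amer. Math. Soc.} 148 (2020).

\bibitem{Eb} A. Eberle, Reflection couplings and contraction rates for diffusions, \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem{EQ} N. El Karoui and M.-C. Quenez, Dynamic programming and pricing of contingent claims in an incomplete market, \emph{SIAM J. Control Optim.} 33 (1995).

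\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise, \emph{Probab. Theory Related Fields} 168 (2017).

\bibitem{GGH1} B. Gess, R. S. Gvalani and S. Hu, Random dynamical systems for McKean-Vlasov SDEs via rough path theory, arXiv:2507.02449.

\bibitem{GGH2} B. Gess, R. S. Gvalani and S. Hu, Weak synchronisation for McKean-Vlasov SDEs, arXiv:2609.09100.

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.

\bibitem{KGO} W. L. Ku, M. Girvan and E. Ott, Dynamical transitions in large systems of mean field-coupled Landau-Stuart oscillators: extensive chaos and clumped states, arXiv:1412.3803.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LL} G. Liu and Y. Li, State-law dynamics of McKean-Vlasov stochastic reaction-diffusion equations on $\R^n$: pullback random attractors and zero-noise stability, arXiv:2609.02193.

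\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in \emph{Lecture Notes in Math.} 1464, Springer, 1991.

\bibitem{TCGPT} K. A. Takeuchi, H. Chat\'e, F. Ginelli, A. Politi and A. Torcini, Extensive and subextensive chaos in globally coupled dynamical systems, \emph{Phys. Rev. Lett.} 107 (2011).

\end{thebibliography}

\end{document}
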